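\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Riesz transforms and Burkholder's inequality on weighted manifolds
under the condition $CD(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Riesz transform of a complete weighted manifold satisfying $CD(0,1)$ has norm
at most $2(p-1)$ on $L^p$, $p\geq2$, with no other assumption on the weight. This extends
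Bakry's theorem to the end point of the curvature-dimension scale, beyond which it is false.
We also show that $CD(0,1)$ is equivalent to Burkholder's inequality for the Helmholtz
decomposition. Both results come from a Lipschitz truncation, built from the maximum principle
for the gradient of harmonic functions.
\end{abstract}

\section{Introduction}

Bakry's theorem~\cite{bakry} states that the Riesz transform of a complete manifold with
non-negative Ricci curvature is bounded on every $L^p$, $1<p<\infty$, independently of the
dimension. It derives a singular integral estimate from curvature alone. Weaker
curvature-dimension conditions, in which the dimension parameter is negative or lies in $[0,1]$,
have since become standard in comparison geometry. We ask how far the theorem follows them.

\medskip

Let us describe these conditions. On a complete manifold $(M,g)$ of dimension $n\geq2$, consider
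the measure $d\mu=e^{-\Psi}dx$, the operator $L=\Delta-\nabla\Psi\cdot\nabla$ and the tensors
$$
\Ric_N=\Ric+\nabla^2\Psi+\frac{1}{n-N}\,d\Psi\otimes d\Psi,\qquad
\Ric_\infty=\Ric+\nabla^2\Psi .
$$
The condition $CD(0,N)$ is $\Ric_N\geq0$. It becomes weaker as $N$ goes from $n$ up to $+\infty$,
and then from $-\infty$ up to $1$. Thus $CD(0,1)$ is the weakest of the family. Bakry's theorem
reads
\begin{equation}\label{eq-bakry}
\Ric_\infty\geq0\quad\Longrightarrow\quad \|\nabla u\|_p\leq C_p\,\|\sqrt{-L}\,u\|_p .
\end{equation}
For $p\geq2$, martingale methods lead to $C_p=2(p-1)$, see~\cite{bw} for $\R^n$
and~\cite{li,bo} for manifolds. A Bellman function proof is given in~\cite{cd}.

The main results related to our question are the following.
\begin{itemize}
\item No curvature is needed when $1<p\leq2$. This was proved by R.~Chen, Jiang, B.~Li and
H.-Q.~Li~\cite{cjll}, following the obstacle method of Ouyang, Spector and Stockdale~\cite{oss}.

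\item For $p>2$ the inequality can fail~\cite{cd99}. It is characterized in~\cite{acdh} under
volume doubling and a Poincar\'e inequality. P.~Chen, Duong, J.~Li and Yan~\cite{cdly} recently
deduced it from a gradient estimate for the heat semigroup alone.

\item Comparison geometry is well developed for $N\leq1$, see~\cite{ohta,km,milman,wylie}.
Much less is known about analysis. Ohta~\cite[Introduction, (b)]{ohta} lists gradient estimates
for $N<0$ as an important open problem. The gradient estimate of~\cite{fujitani} for harmonic
functions assumes a bounded weight.

\item The $ax+b$ groups with their right Haar measure satisfy $\Ric_1=0$, and none of the stronger
conditions. Even for these examples the range $p>2$ remained open until the work of
Martini~\cite{martini}, which relies on precise kernel asymptotics.

\item In Euclidean space, Agazzi et al.~\cite{iwaniec-solved} proved Iwaniec's conjecture: the
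Beurling-Ahlfors transform has norm $p^*-1$ on $L^p$, where $p^*=\max(p,p/(p-1))$. Their proof
extends to higher dimensions.
\end{itemize}

Our first result is that~\eqref{eq-bakry} holds on the whole scale, end point included, with the
same constant:
$$
\Ric_1\geq0\quad\Longrightarrow\quad\|\nabla u\|_p\leq 2(p-1)\,\|\sqrt{-L}\,u\|_p,
\qquad 2\leq p<\infty.
$$
This covers smooth convex measures in the sense of Borell, the $ax+b$ groups uniformly in their
dimension, and the globally hyperbolic static space-times satisfying the null energy condition.
The hypothesis leaves no room for perturbation: the conclusion is false under $\Ric_1\geq-\delta$
for any $\delta>0$, and under $\Ric_N\geq0$ for any $N\in(1,n)$. As for Ohta's problem, we obtain
that under $CD(0,N)$, $N\leq1$, the heat semigroup satisfies a gradient estimate in $L^p$ for
$2\leq p<\infty$, and that the classical estimates in the uniform norm are false.

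The second result explains why $N=1$ appears. Let $\cS$ be the reflection which fixes gradients
and changes the sign of divergence-free fields. In the plane it is the Beurling-Ahlfors transform,
up to complex conjugation. We prove that
$$
\Ric_1\geq0\quad\Longleftrightarrow\quad
\int_M\big(|\cS F|+|F|-\tau\big)_+\big(|\cS F|-|F|-\tau\big)\,d\mu\leq0
\quad\text{for all $F$ and $\tau>0$}.
$$
The integrand is one of Burkholder's functions, and the inequality implies
$\|\cS\|_{p\to p}\leq p^*-1$. In the flat unweighted case this norm bound belongs
to~\cite{iwaniec-solved}, and we claim no novelty there, either for the statement or for the
argument. What is new is the exact class of geometries in which the inequality holds.

\medskip

The usual proofs of~\eqref{eq-bakry} dominate the heat semigroup on 1-forms by the one on
functions. This requires $\Ric_\infty\geq0$, so we proceed differently. The condition $CD(0,1)$
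turns out to be exactly the maximum principle for the gradient of harmonic functions. From this
principle we construct a $K$-Lipschitz approximation $v$ of a given function $u$, such that
$|\nabla v|=K$ wherever $v\neq u$. Both inequalities follow by taking $u-v$ as a test function.

\medskip

Section~\ref{sec-frame} gives the setting, the statements and some examples. The truncation is
constructed in Section~\ref{sec-trunc}. The two theorems are proved in
Sections~\ref{sec-riesz} and~\ref{sec-char}, and the counterexamples are in
Section~\ref{sec-limits}.

\section{Framework and main results}\label{sec-frame}

\subsection{Geometric tools}

\noindent{\bf Conventions.} Throughout, $(M,g)$ is smooth, connected, complete, without boundary
and of dimension $n\geq2$, and $\Psi$ is smooth. Functions and vector fields are real. Norms
$\|\cdot\|_p$ are taken with respect to $\mu$, whose mass may be infinite. We write
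$\dv_\mu X=\dv X-\nabla\Psi\cdot X$, so that $L=\dv_\mu\nabla$, and we call $h$ harmonic if
$Lh=0$. Bochner's formula is
\begin{equation}\label{eq-bochner}
\tfrac12L|\nabla h|^2=|\nabla^2h|^2+\nabla h\cdot\nabla Lh+\Ric_\infty(\nabla h,\nabla h).
\end{equation}
The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Standard facts
on linear elliptic equations are taken from~\cite{gt}.

\step{Warped products} Let $Y$ be a complete flat manifold of dimension $m=n-1$. On $\R\times Y$
take $g=ds^2+e^{2\phi(s)}g_Y$ and $d\mu=w(s)\,ds\,dy$. Set $\sigma=\phi'$ and $q=w'/w$, so that
$\Psi'=m\sigma-q$. The Ricci tensor has eigenvalues $-m(\sigma'+\sigma^2)$ on $\partial_s$ and
$-(\sigma'+m\sigma^2)$ on $TY$. Those of $\nabla^2\Psi$ are $\Psi''$ and $\sigma\Psi'$. Hence
$\Ric_N$ is diagonal, with eigenvalues
\begin{equation}\label{eq-warped}
-q'-2\sigma q+\frac{q^2}{m}+\Big(\frac1{n-N}-\frac1{n-1}\Big)(m\sigma-q)^2
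\ \text{ on }\partial_s,\qquad -\frac{(w\sigma)'}{w}\ \text{ on }TY.
\end{equation}

\subsection{The Riesz transform and the Helmholtz reflection}

The operator $L$ is essentially self-adjoint on $C_c^\infty(M)$. Put $P_t=e^{tL}$ and
$\Lambda=\sqrt{-L}$. The domain of $\Lambda$ is the closure of $C_c^\infty(M)$ in $W^{1,2}(\mu)$.
It contains the compactly supported Lipschitz functions, and on it
$$
\int_M\Lambda u\,\Lambda v\,d\mu=\int_M\nabla u\cdot\nabla v\,d\mu .
$$
By subordination, $e^{-t\Lambda}$ preserves positivity and contracts $L^1(\mu)$. The
\emph{Riesz transform} $\cR$ is the $L^2$ contraction defined by $\cR\Lambda u=\nabla u$ and
$\cR=0$ on $\ker\Lambda$.

Let $\cG$ be the closure of $\{\nabla u:u\in C_c^\infty(M)\}$ among square integrable vector
fields. Its orthogonal complement consists of the fields $G$ with $\dv_\mu G=0$ weakly. The
\emph{Helmholtz reflection} $\cS$ is the self-adjoint isometry equal to the identity on $\cG$ and
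to minus the identity on $\cG^\perp$. For $\tau>0$ and $x,y\geq0$ set
$$
U_\tau(x,y)=(x+y-\tau)_+\,(y-x-\tau).
$$
This continuous function equals $(y-\tau)^2-x^2$ when $x+y\geq\tau$, and $|U_\tau|\leq(x+y)^2$.
It comes from Burkholder's theory of martingale transforms~\cite{burkholder,osekowski}.

\subsection{Main results}

\begin{thm}[Riesz transform under $CD(0,1)$]\label{thm-riesz}
Assume that $\Ric_1\geq0$. Then for $2\leq p<\infty$ and $f\in L^2\cap L^p$,
\begin{equation}\label{eq-riesz}
\|\cR f\|_p\leq2(p-1)\,\|f\|_p .
\end{equation}
Moreover, for non-zero $f\in L^2\cap L^\infty$ and $k\geq0$,
\begin{equation}\label{eq-exp}
\int_M\big(|\cR f|-k\big)_+^2\,d\mu\leq\exp\Big(-\frac{k}{2\|f\|_\infty}\Big)\,\|f\|_2^2 .
\end{equation}
\end{thm}

\begin{thm}[Characterization of $CD(0,1)$]\label{thm-char}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\Ric_1\geq0$.
\item \emph{(Gradient maximum principle.)} Let $D\neq M$ be a non-empty relatively compact open
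set. If $h$ is harmonic in $D$ and $\nabla h$ extends continuously to $\overline D$, then
$\max_{\overline D}|\nabla h|=\max_{\partial D}|\nabla h|$.
\item \emph{(Truncation.)} For every $u\in C_c^\infty(M)$ and $K>0$ there is a compactly supported
Lipschitz function $v$ such that
\begin{equation}\label{eq-trunc}
|\nabla v|\leq K\ \text{a.e.},\qquad |\nabla v|=K\ \text{a.e.\ on }\{v\neq u\},\qquad
\int_M\nabla v\cdot\nabla(u-v)\,d\mu\geq0 .
\end{equation}
\item \emph{(Burkholder's inequality.)} For every square integrable vector field $F$ and $\tau>0$,
\begin{equation}\label{eq-burk}
\int_MU_\tau\big(|F|,|\cS F|\big)\,d\mu\leq0 .
\end{equation}
\end{enumerate}
When they hold, $\|\cS F\|_p\leq(p^*-1)\|F\|_p$ for $1<p<\infty$ and $F\in L^2\cap L^p$.
\end{thm}

The constant $p^*-1$ is optimal already in the plane~\cite{lehto}. We do not claim that the
constant in~\eqref{eq-riesz} is optimal. The next statement shows the limits of the hypothesis.

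\begin{prop}\label{prop-limits}
Let $n\geq2$.
\begin{enumerate}[(a)]
\item For all $\delta>0$ and $N\in(1,n)$, there is a complete weighted $n$-manifold with
$\Ric_1\geq-\delta g$ and $\Ric_N\geq0$ on which $\cR$ is unbounded on $L^p$ for every $p>2$.
\item For every $N\leq1$, there is a weight on $\R^n$ with $\Ric_N\geq0$ and the following
property. For each $t>0$, some smooth $f$ satisfies $0\leq f\leq1$, $|\nabla f|\leq e^{-t}$ and
$\|\nabla P_tf\|_\infty\geq1/12$.
\end{enumerate}
\end{prop}

\begin{rem}[Gradient estimates]
Symmetric sub-Markov semigroups are analytic on $L^p$~\cite{stein}, so that
$\|\Lambda P_tf\|_p\leq c_p\,t^{-1/2}\|f\|_p$. Under $CD(0,N)$ with $N\leq1$,
Theorem~\ref{thm-riesz} therefore gives
$$
\|\nabla P_tf\|_p\leq C_p\,t^{-1/2}\|f\|_p,\qquad 2\leq p<\infty,\quad t>0,
$$
where $C_p$ depends only on $p$. By Proposition~\ref{prop-limits}(b) this fails for $p=\infty$.
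So does every bound $\|\nabla P_tf\|_\infty\leq C\|\nabla f\|_\infty$ uniform in time, and with
it the pointwise Bakry-\'Emery estimate, even up to a constant.
\end{rem}

\begin{rem}[Examples]
Theorems~\ref{thm-riesz} and~\ref{thm-char} apply in the following situations.
\begin{enumerate}[1.]
\item On $\R^n$, let $d\mu=V^{-\beta}dx$ with $V>0$ smooth and convex and $\beta\geq n-1$. Then
$$
\Ric_1=\beta\,\frac{\nabla^2V}{V}+\beta\Big(\frac{\beta}{n-1}-1\Big)\frac{dV\otimes dV}{V^2}\geq0 .
$$
The range $\beta\geq n$ is that of Borell's convex measures~\cite{borell}, and includes the Cauchy
distributions.

\item The $ax+b$ group is the warped product with $Y=\R^{n-1}$, $\phi(s)=-s$ and $w=1$, for which
$L=\partial_s^2+e^{2s}\Delta_y$. By~\eqref{eq-warped}, $\Ric_1=0$, while
$\Ric_N(\partial_s,\partial_s)<0$ for $N<1$ and for $n<N\leq\infty$. Thus Martini's
theorem~\cite{martini} holds for the full vector of Riesz transforms with the dimension-free
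constant $2(p-1)$, $p\geq2$.

\item A static metric $-V^2dt^2+g_0$ satisfies the null energy condition when
$V\Ric_{g_0}-\nabla^2V+(\Delta V)g_0\geq0$. For $g=V^{-2}g_0$ and $\Psi=-(n-1)\log V$, this tensor
equals $V\Ric_1$, see~\cite{bf}. Here $L=V\dv_{g_0}(V\nabla_{g_0}\,\cdot\,)$ is the spatial part
of the wave equation. The theorems apply as soon as $g$ is complete, for instance on the
Schwarzschild exterior.
\end{enumerate}
\end{rem}

\section{Lipschitz truncation from the gradient maximum principle}\label{sec-trunc}

This section proves the implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ of
Theorem~\ref{thm-char}. We begin with a form of Bochner's inequality. As in Wylie's argument for
distance functions~\cite{wylie}, the Cauchy-Schwarz inequality is applied in $n-1$ directions only.

\begin{prop}\label{prop-bochner}
Let $h$ be harmonic on an open set and let $P=|\nabla h|^2/2$. Where $\nabla h\neq0$, with
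$\nu=\nabla h/|\nabla h|$,
\begin{equation}\label{eq-sub}
LP+\frac{2}{n-1}\,(\nu\cdot\nabla\Psi)\,(\nu\cdot\nabla P)\geq\Ric_1(\nabla h,\nabla h).
\end{equation}
\end{prop}

\begin{proof}
Put $\psi=\nabla\Psi\cdot\nabla h=\Delta h$ and $\xi=\nabla^2h(\nu,\nu)$. The trace of
$\nabla^2h$ on $\nu^\perp$ is $\psi-\xi$, so $|\nabla^2h|^2\geq(\psi-\xi)^2/(n-1)$.
By~\eqref{eq-bochner},
$$
LP\geq\frac{(\psi-\xi)^2-\psi^2}{n-1}+\Ric_1(\nabla h,\nabla h)
\geq-\frac{2\psi\xi}{n-1}+\Ric_1(\nabla h,\nabla h).
$$
Since $\nu\cdot\nabla P=|\nabla h|\,\xi$, we have $\psi\xi=(\nu\cdot\nabla\Psi)(\nu\cdot\nabla P)$.
\end{proof}

\begin{cor}\label{cor-mp}
In Theorem~\ref{thm-char}, $(i)$ implies $(ii)$.
\end{cor}

\begin{proof}
Suppose that the maximum of $P$ on $\overline D$ is not attained on $\partial D$. It is then
positive, and the set where it is attained is a compact subset of $D$. Near that set the drift
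in~\eqref{eq-sub} is bounded, so the set is open by Hopf's strong maximum principle. As $M$ is
connected, this forces $D=M$, a contradiction.
\end{proof}

The drift in~\eqref{eq-sub} depends on $h$ and admits no global bound. Only the qualitative
statement $(ii)$ will be used.

\medskip

We turn to the main tool. Lipschitz truncations are usually built from maximal functions, as
in~\cite{af}. Here we solve an equation which pulls $v$ towards $u$ where $|\nabla v|<K$, and
leaves $v$ harmonic elsewhere. Enforcing a gradient constraint through a maximum principle is a
classical idea in elastic-plastic torsion~\cite{bs}.

\begin{thm}[Truncation]\label{thm-trunc}
In Theorem~\ref{thm-char}, $(ii)$ implies $(iii)$.
\end{thm}

\begin{proof}
Fix $u\in C_c^\infty(M)$ and $K>0$.

\step{The domain and a barrier} If $M$ is compact, set $\Omega=M$. Boundary conditions are then
void and no barrier is needed.

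Otherwise, completeness provides $\chi\in C_c^\infty(M)$ with $\chi\geq|u|$ and
$|\nabla\chi|\leq K/4$. Choose a connected, relatively compact open set $\Omega$ with smooth
boundary which contains the support of $\chi$. Let $T>0$ solve $-LT=1$ in $\Omega$, $T=0$ on
$\partial\Omega$. Put $\bar v=\chi+\varepsilon T$, where $\varepsilon>0$ is so small that
$|\nabla\bar v|\leq K/2$. Since $T$ is bounded below on the support of $\chi$, for all large
$\lambda$,
\begin{equation}\label{eq-barrier}
-L\bar v+\frac{\lambda K}{2}\big(\bar v-|u|\big)
\geq-L\chi+\varepsilon+\frac{\lambda K}{2}\,\varepsilon T>0\quad\text{in }\Omega .
\end{equation}

\step{The penalized equation} We claim that for $\lambda>0$ there is
$v_\lambda\in C^2(\overline\Omega)$ such that
\begin{equation}\label{eq-pen}
-Lv_\lambda=\lambda\,\big(K-|\nabla v_\lambda|\big)_+\,(u-v_\lambda)\ \text{ in }\Omega,
\qquad v_\lambda=0\ \text{ on }\partial\Omega .
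\end{equation}
For $w\in C^1(\overline\Omega)$ let $c_w=\lambda(K-|\nabla w|)_+$. If $\Omega=M$, then $w$ has a
critical point, so $c_w\not\equiv0$. In both cases the linear problem
$$
-Lv+c_wv=c_wu\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega
$$
has a unique weak solution $v=\Phi(w)$. Testing with $(\pm v-\|u\|_\infty)_+$ gives
$|v|\leq\|u\|_\infty$, and therefore $|Lv|\leq2\lambda K\|u\|_\infty$. By the $W^{2,r}$ estimates
with $r$ large, the range of $\Phi$ is bounded in $C^{1,1/2}(\overline\Omega)$, hence relatively
compact in $C^1(\overline\Omega)$. This compactness and uniqueness show that $\Phi$ is continuous.
Schauder's theorem gives a fixed point $v_\lambda$. The right-hand side of~\eqref{eq-pen} is then
H\"older continuous, so $v_\lambda\in C^2(\overline\Omega)$. Note that
$|v_\lambda|\leq\|u\|_\infty$.

\step{The gradient bound} Let $M$ be non-compact and let $\lambda$ satisfy~\eqref{eq-barrier}.
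Suppose that $v_\lambda-\bar v$ has a positive maximum, necessarily at an interior point. At that
point $|\nabla v_\lambda|=|\nabla\bar v|\leq K/2$ and $u-v_\lambda<|u|-\bar v\leq0$, whence
$$
-L\bar v\leq-Lv_\lambda\leq-\frac{\lambda K}{2}\big(\bar v-|u|\big).
$$
This contradicts~\eqref{eq-barrier}. The same argument applies to $-v_\lambda$ and $-u$. Thus
$|v_\lambda|\leq\bar v$. Both functions vanish on $\partial\Omega$, so
$|\nabla v_\lambda|\leq K/2$ there.

Whether $M$ is compact or not, the open set $D=\{|\nabla v_\lambda|>K\}$ is thus relatively compact
in $\Omega$. It is not all of $M$, because in the compact case $v_\lambda$ has a critical point.
By~\eqref{eq-pen}, $v_\lambda$ is harmonic in $D$, and $|\nabla v_\lambda|=K$ on $\partial D$.
By $(ii)$, $D$ is empty. Hence
$$
|\nabla v_\lambda|\leq K\quad\text{on }\overline\Omega .
$$

\step{Passage to the limit} Set $z_\lambda=u-v_\lambda$. Multiplying~\eqref{eq-pen} by $z_\lambda$,
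we get
\begin{equation}\label{eq-energy}
0\leq\lambda\int_\Omega\big(K-|\nabla v_\lambda|\big)z_\lambda^2\,d\mu
=\int_\Omega\nabla v_\lambda\cdot\nabla z_\lambda\,d\mu\leq K\|\nabla u\|_1 .
\end{equation}
Next let $\zeta$ be a smooth non-decreasing function with $\zeta(0)=0$ and $|\zeta|\leq1$. Since
$$
\int_\Omega(-Lz_\lambda)\,\zeta(z_\lambda)\,d\mu
=\int_\Omega\zeta'(z_\lambda)|\nabla z_\lambda|^2d\mu\geq0,
$$
we have $\int_\Omega(-Lv_\lambda)\,\zeta(z_\lambda)\,d\mu\leq\|Lu\|_1$. By~\eqref{eq-pen},
$-Lv_\lambda$ is a non-negative multiple of $z_\lambda$ at each point. Letting $\zeta$ tend to the
sign function gives $\int_\Omega|Lv_\lambda|\,d\mu\leq\|Lu\|_1$. An integration by parts then yields
$$
\int_\Omega|\nabla(v_\lambda-v_{\lambda'})|^2d\mu
\leq2\,\|Lu\|_1\,\|v_\lambda-v_{\lambda'}\|_\infty .
$$

Extend $v_\lambda$ by zero outside $\Omega$. By the Arzel\`a-Ascoli theorem, $v_\lambda$ converges
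uniformly to a Lipschitz function $v$ along a sequence $\lambda\to\infty$. By the last inequality,
the gradients converge strongly in $L^2$. Therefore $|\nabla v|\leq K$ almost everywhere,
and~\eqref{eq-energy} gives
$$
\int_M\nabla v\cdot\nabla(u-v)\,d\mu\geq0,\qquad
\int_M\big(K-|\nabla v|\big)(u-v)^2\,d\mu=0 .
$$
This is~\eqref{eq-trunc}.
\end{proof}

\section{Proof of Theorem~\ref{thm-riesz}}\label{sec-riesz}

The operator $\Lambda$ is not local. The next lemma, which needs no curvature, makes up for this.
The idea of pairing the locality of $\nabla$ with the sub-Markov property of $e^{-t\Lambda}$ comes
from~\cite{oss,cjll}, where it is used for $p\leq2$ through an obstacle problem.

\begin{lem}\label{lem-local}
Let $z$ be a compactly supported Lipschitz function and $E=\{z\neq0\}$. Then
$$
\|\Lambda z\|_1\leq2\,\mu(E)^{1/2}\,\|\nabla z\|_2 .
$$
\end{lem}

\begin{proof}
Assume first that $z\geq0$, and put $d_t=(z-e^{-t\Lambda}z)/t$. Then $d_t\leq0$ outside $E$, and
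$\int_Md_t\,d\mu\geq0$. Hence $\int_{M\setminus E}|d_t|\,d\mu\leq\int_Ed_t\,d\mu$. As $t\to0$,
$d_t\to\Lambda z$ in $L^2$, and $\mu(E)$ is finite. By Fatou's lemma,
$$
\|\Lambda z\|_1\leq2\int_E|\Lambda z|\,d\mu\leq2\,\mu(E)^{1/2}\|\Lambda z\|_2
=2\,\mu(E)^{1/2}\|\nabla z\|_2 .
$$
In general, apply this to $z_+$ and $z_-$ and add, using the Cauchy-Schwarz inequality in $\R^2$.
\end{proof}

Both assertions of the theorem follow from a single inequality on level sets.

\begin{prop}\label{prop-level}
Assume that $\Ric_1\geq0$. Let $f\in L^2$, $\gamma=|\cR f|$ and $a,k,\theta>0$, and put
$b=2a\sqrt{1+\theta}$. Then
\begin{equation}\label{eq-level}
\int_M(\gamma-k)_+^2\,d\mu\leq2b\int_M(\gamma-k)_+\,d\mu
+\Big(1+\frac1\theta\Big)\int_M\big(|f|-a\big)_+^2\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Each term is continuous for the $L^2$ convergence of $f$. For the middle one, this is because
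$\mu(\gamma>k)\leq\|f\|_2^2/k^2$. By density we may assume that $f=\Lambda u+f_0$ with
$u\in C_c^\infty(M)$ and $f_0\in\ker\Lambda$. Then $\gamma=|\nabla u|$.

Let $v$ be the truncation of $u$ at level $K=k+b$, given by Corollary~\ref{cor-mp} and
Theorem~\ref{thm-trunc}. Set $z=u-v$ and $E=\{z\neq0\}$. By~\eqref{eq-trunc}, and since
$f_0\perp\Lambda z$,
$$
\|\nabla z\|_2^2\leq\int_M\nabla u\cdot\nabla z\,d\mu=\int_Mf\,\Lambda z\,d\mu
\leq a\,\|\Lambda z\|_1+\big\|(|f|-a)_+\big\|_2\,\|\nabla z\|_2 .
$$
Lemma~\ref{lem-local} gives $\|\nabla z\|_2\leq2a\,\mu(E)^{1/2}+\|(|f|-a)_+\|_2$. Squaring,
$$
\|\nabla z\|_2^2\leq b^2\mu(E)+\Big(1+\frac1\theta\Big)\big\|(|f|-a)_+\big\|_2^2 .
$$
Put $s=\gamma-k$. Almost everywhere on $E$ we have $|\nabla v|=K$, so that
$$
|\nabla z|^2-b^2\geq(\gamma-K)^2-b^2=s^2-2bs\geq s_+^2-2bs_+ .
$$
Almost everywhere outside $E$ we have $\gamma=|\nabla v|\leq K$. There $s\leq b$, and
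$s_+^2-2bs_+\leq0$. Consequently
$$
\int_M\big(s_+^2-2bs_+\big)\,d\mu\leq\|\nabla z\|_2^2-b^2\mu(E),
$$
and~\eqref{eq-level} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-riesz}]
Set $I(k)=\int_M(\gamma-k)_+^2\,d\mu$. This function is continuous on $[0,\infty)$ and bounded by
$\|f\|_2^2$. It is $C^1$ on $(0,\infty)$, with $I'(k)=-2\int_M(\gamma-k)_+\,d\mu$.

\step{Bounded data} Take $a=\|f\|_\infty$ in~\eqref{eq-level} and let $\theta\to0$. We get
$I\leq-2aI'$, which integrates to~\eqref{eq-exp}.

\step{The $L^p$ bound} The case $p=2$ is clear, so let $p>2$. Choose
$$
\theta=\frac2{p-2},\qquad\alpha=\frac1{2(p-1)\sqrt{1+\theta}},\qquad a=\alpha k .
$$
Then $b=k/(p-1)$ and $1+1/\theta=p/2$, so~\eqref{eq-level} reads
$$
I(k)+\frac{k}{p-1}\,I'(k)\leq\frac p2\int_M\big(|f|-\alpha k\big)_+^2\,d\mu .
$$
Multiply by $k^{p-3}$ and integrate over $(0,k_0)$. After an integration by parts, the left-hand
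side becomes
$$
\frac1{p-1}\Big(k_0^{p-2}I(k_0)+\int_0^{k_0}k^{p-3}I(k)\,dk\Big).
$$
Drop the first term, which is non-negative, and let $k_0\to\infty$. For $x\geq0$ we have
$\int_0^\infty(x-k)_+^2k^{p-3}dk=c_px^p$ with $0<c_p<\infty$. Therefore
$$
\|\gamma\|_p^p\leq\frac{p(p-1)}{2}\,\alpha^{2-p}\,\|f\|_p^p
=\frac{p}{8(p-1)}\,(1+\theta)^{1/\theta}\,\big(2(p-1)\big)^p\,\|f\|_p^p .
$$
Since $\frac{p}{8(p-1)}(1+\theta)^{1/\theta}\leq e/4<1$, this proves~\eqref{eq-riesz}.
\end{proof}

\section{Proof of Theorem~\ref{thm-char}}\label{sec-char}

It remains to prove $(iii)\Rightarrow(iv)\Rightarrow(i)$ and the $L^p$ bound.

\step{From the truncation to Burkholder's inequality} The left-hand side of~\eqref{eq-burk} is
continuous in $F\in L^2$. We may thus assume that $F=\nabla u+G$ with $u\in C_c^\infty(M)$ and
$G\in\cG^\perp$, so that $\cS F=2\nabla u-F$. Let $v$ be the truncation of $u$ at level $K=\tau/2$,
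and set $z=u-v$ and $E=\{z\neq0\}$. We have $\cS F-2\nabla v=2\nabla z-F$ and $\nabla z\in\cG$. Hence
$$
\int_E\big(|\cS F-2\nabla v|^2-|F|^2\big)\,d\mu=4\int_M(\nabla z-F)\cdot\nabla z\,d\mu
=-4\int_M\nabla v\cdot\nabla z\,d\mu\leq0 .
$$
Write $x=|F|$ and $y=|\cS F|$. Almost everywhere on $E$ we have $|2\nabla v|=\tau$, and so
$$
|\cS F-2\nabla v|^2-|F|^2\geq(y-\tau)^2-x^2\geq U_\tau(x,y).
$$
The last inequality holds because $(y-\tau)^2\geq x^2$ when $x+y\leq\tau$. Almost everywhere
outside $E$ we have $y-x\leq|\cS F+F|=2|\nabla v|\leq\tau$, so $U_\tau(x,y)\leq0$. This
proves~\eqref{eq-burk}.

\step{The $L^p$ bound} We use the integration method of the martingale theory,
see~\cite{osekowski}. Let $p>2$. A direct computation gives
$$
\int_0^\infty U_\tau(x,y)\,\tau^{p-3}\,d\tau=\frac{2\,(x+y)^{p-1}\big(y-(p-1)x\big)}{p(p-1)(p-2)} .
$$
Burkholder's elementary inequality~\cite{burkholder} states that for $x,y\geq0$ and $p\geq2$,
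$$
y^p-(p-1)^px^p\leq p\Big(1-\frac1p\Big)^{p-1}(x+y)^{p-1}\big(y-(p-1)x\big).
$$
Let $F$ be smooth and compactly supported. The field $F+\cS F$ is locally a gradient and has
divergence $2\,\dv_\mu F$, so $\cS F$ is smooth. Since $U_\tau(0,y)\geq0$, the negative part of
$\tau^{p-3}U_\tau(|F|,|\cS F|)$ is integrable on $(0,\infty)\times M$. We may therefore
integrate~\eqref{eq-burk} against $\tau^{p-3}d\tau$ and exchange the integrals. The two displayed
formulas give $\|\cS F\|_p\leq(p-1)\|F\|_p$. General $F$ are reached by density, and $p<2$ by
duality.

\medskip

For the implication $(iv)\Rightarrow(i)$, assume that $\Ric_1(e,e)<0$ for a unit vector $e$ at a
point $o$. We construct a field which violates~\eqref{eq-burk}.

\step{A harmonic function whose gradient has an interior maximum} Take normal coordinates
$x=(x_1,x')$ at $o$ with $\partial_1=e$. Put $\psi=\partial_1\Psi(o)$ and
$$
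h_0=x_1+\frac{\psi}{2(n-1)}\,|x'|^2+Q(x),
$$
where $Q$ is a homogeneous cubic. Then $Lh_0(o)=0$. The Euclidean Laplacian of $Q$ is an arbitrary
linear form, so we can choose $Q$ with $Lh_0=O(|x|^2)$. The function $P=|\nabla h_0|^2/2$ has a
critical point at $o$, and by~\eqref{eq-bochner},
$$
\Delta P(o)=\frac{\psi^2}{n-1}+\Ric_\infty(e,e)=\Ric_1(e,e)<0 .
$$
Adding to $Q$ a cubic $Q'$ which is harmonic in the Euclidean sense preserves $Lh_0=O(|x|^2)$, and
changes $P$ by $\partial_1Q'+O(|x|^3)$. Every harmonic quadratic form is of the type $\partial_1Q'$:
integrate it in $x_1$ and correct by a cubic in $x'$. We can thus cancel the trace-free part of
$\nabla^2P(o)$. Then, for some $c>0$,
$$
|\nabla h_0|=1-c|x|^2+O(|x|^3).
$$

Let $h$ be harmonic in the ball $B_r$ centred at $o$, with $h=h_0$ on $\partial B_r$. Rescaling to
the unit ball and using the $W^{2,p}$ estimates, we get
$\sup|\nabla(h-h_0)|\leq Cr\sup|Lh_0|\leq Cr^3$. Here and below, $C$ does not depend on $r$. For
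small $r$,
\begin{equation}\label{eq-fail}
\tfrac12\leq K:=\max_{\partial B_r}|\nabla h|<|\nabla h(o)| .
\end{equation}

\step{Extension outside the ball} In polar coordinates $(\rho,\omega)$ around $o$, write
$g=d\rho^2+g_\rho$ and $d\mu=J(\rho,\omega)\,d\rho\,d\omega$. Fix $\rho_0$, with $2\rho_0$ less than
the injectivity radius at $o$, so small that $g_\rho$ and $J$ increase with $\rho$ on
$(0,2\rho_0]$. Let $\eta(\rho)$ be smooth, equal to $1$ on $[0,\rho_0]$ and supported in
$[0,2\rho_0)$. For $r<\rho_0$ put
$$
A(\omega)=h(r,\omega),\qquad\varphi(\omega)=J(r,\omega)\,\partial_\rho h(r,\omega).
$$
On the unit sphere, $\|A\|_{C^1}\leq Cr$ and $\|\varphi\|_\infty\leq Cr^{n-1}$. Moreover $\varphi$
has mean zero, since $h$ is harmonic. Solving a Poisson equation on the sphere, we find a tangent
field $Z$ with divergence $\varphi$ and $\|Z\|_\infty\leq Cr^{n-1}$. Define
$$
(u,G)=(h,-\nabla h)\ \text{ in }B_r,\qquad
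(u,G)=\Big(\eta A,\ \frac{-\eta\varphi\,\partial_\rho+\eta'Z}{J}\Big)\ \text{ outside }B_r .
$$
The function $u$ is Lipschitz and compactly supported. The field $G$ satisfies $\dv_\mu G=0$ on
each side of $\partial B_r$, and its normal component is continuous across $\partial B_r$. Thus
$G\in\cG^\perp$. For $F=\nabla u+G$ we get $\cS F=\nabla u-G$.

For $r<\rho\leq\rho_0$, the field $\nabla u$ is tangential and $G$ is radial. By monotonicity of
$g_\rho$ and $J$,
$$
|F|^2=|\cS F|^2=|dA|_{g_\rho}^2+\frac{\varphi^2}{J^2}\leq|\nabla h(r,\omega)|^2\leq K^2 .
$$
For $\rho\geq\rho_0$, both $|F|$ and $|\cS F|$ are at most $Cr$, which is less than $K$ for small $r$.
With $\tau=2K$, the integrand of~\eqref{eq-burk} therefore vanishes outside $B_r$. Inside, $F=0$
and $\cS F=2\nabla h$. By~\eqref{eq-fail},
$$
\int_MU_\tau\big(|F|,|\cS F|\big)\,d\mu=4\int_{B_r}\big(|\nabla h|-K\big)_+^2\,d\mu>0 .
$$
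So $(iv)$ fails, and the proof is complete.\hfill$\square$

\section{Proof of Proposition~\ref{prop-limits}}\label{sec-limits}

\noindent{\bf Beyond the end point.} We adapt the two-ended example of Coulhon and
Duong~\cite{cd99}. Consider a warped product as in~\eqref{eq-warped}, with $Y$ a flat torus. It is
complete for every choice of $\phi$. Let $w$ be smooth, even and positive, constant on $[-1,1]$,
with $w'>0$ on $(1,\infty)$ and $w(s)=s$ for $s\geq2$. Let $\zeta$ be smooth, odd and
non-decreasing, with $\zeta=1$ on $[1,\infty)$. Choose $\phi$ so that $\sigma=-B\zeta/w$, where
$B>0$ is large.

The eigenvalue of $\Ric_1$ and of $\Ric_N$ on $TY$ is $B\zeta'/w\geq0$. Put
$\kappa=\frac1{n-N}-\frac1{n-1}>0$. Since $-\sigma q=B|q|/w\geq0$, formula~\eqref{eq-warped} gives
$$
\Ric_1(\partial_s,\partial_s)\geq-q'+\frac{2B|q|}{w},\qquad
\Ric_N(\partial_s,\partial_s)\geq-q'+\frac{\kappa m^2B^2\zeta^2}{w^2}.
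$$
Outside $\{1\leq|s|\leq2\}$ we have $q'\leq0$. On this set $\zeta^2=1$, so $\Ric_N\geq0$ for large
$B$. The compact set $\{q'\geq\delta\}$ lies in $\{1<|s|\leq2\}$, where $q\neq0$. Hence
$\Ric_1\geq-\delta g$ for large $B$.

Suppose that $\cR$ is bounded on $L^p$ for some $p>2$. For $u\in C_c^\infty(M)$,
$$
\Lambda u=\frac1{2\sqrt\pi}\int_0^\infty(u-P_tu)\,\frac{dt}{t^{3/2}},\qquad
\|u-P_tu\|_p\leq\min\big(2\|u\|_p,\,t\|Lu\|_p\big).
$$
It follows that $\|\nabla u\|_p^2\leq C\|u\|_p\|Lu\|_p$. On functions of $s$ we have
$Lu=(wu')'/w$, so $H(s)=\int_0^sw^{-1}$ is harmonic and has logarithmic growth. Let
$u_r=H(s)\,\eta(s/r)$, where $\eta\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. As $r\to\infty$,
$\|\nabla u_r\|_p$ is bounded below by a positive constant, whereas
$$
\|u_r\|_p\,\|Lu_r\|_p\leq C\,\big(r^{2/p}\log r\big)\big(r^{2/p-2}\log r\big)\longrightarrow0 .
$$
This contradiction proves (a).

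\step{Failure of uniform gradient bounds} Let $a=1+\sqrt{n-N}$. Choose a smooth, positive,
decreasing and convex function $V$ on $\R$ with $V(s)=\exp\big(-s^2/(2(n-N))\big)$ for $s\geq a$.
On $\R^n$ take $e^{-\Psi}=V(x_1)^{N-n}$. Then $\Ric_N=(n-N)\nabla^2V/V\geq0$, and
$L=\Delta+x_1\partial_1$ on $\{x_1\geq a\}$.

Let $X_t$ be the first coordinate of the diffusion generated by $L$, started at $x_1>a$. As long as
it stays above $a$,
$$
X_t=e^t(x_1+Y_t),\qquad Y_t=\sqrt2\int_0^te^{-s}\,dW_s,
$$
where $W$ is a Brownian motion. Since $\mathbb E\,Y_t^2\leq1$, Kolmogorov's maximal inequality shows
that $\sup_t|Y_t|<2$ with probability at least $3/4$. On that event, $e^{-t}X_t$ stays in $(a,a+4)$
if $x_1=a+2$, and in $(a+6,a+10)$ if $x_1=a+8$.

Let $\eta$ be smooth with $0\leq\eta'\leq1$, equal to $0$ below $a+4$ and to $1$ above $a+6$. Given
$t>0$, put $f(x)=\eta(e^{-t}x_1)$. Then $P_tf\leq1/4$ on $\{x_1=a+2\}$ and $P_tf\geq3/4$ on
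$\{x_1=a+8\}$. Hence $\|\nabla P_tf\|_\infty\geq1/12$, which proves (b).\hfill$\square$

\end{document}
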